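\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\ap}{\alpha_+}
\newcommand{\am}{\alpha_-}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ml}{\mathcal{L}}
\newcommand{\mg}{\mathcal{G}}
\newcommand{\bn}{\mathbf{n}}
\allowdisplaybreaks

\title{A short proof of the sharp interface limit for the Allen--Cahn equation with anisotropic nonlinear diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Funaki and Park showed that solutions of the Allen--Cahn equation with anisotropic nonlinear diffusion form a transition layer of width $O(\e)$, which then follows a direction-dependent curvature flow. We give a short proof of both statements. We describe the sub- and super-solutions by their level sets, taking the value of the unknown as an independent variable. The barrier for the generation is then an elementary function, and the barrier for the propagation is given by explicit integrals. No analysis of the standing wave, of its linearization or of the flow of the reaction term is needed.
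\end{abstract}

\section{Introduction}

Reaction-diffusion equations whose diffusivity depends on the unknown arise as scaling limits of interacting particle systems with creation and annihilation. For systems of non-gradient type the diffusivity is a full matrix, and the speed of a phase boundary depends on its direction. Funaki and Park \cite{FP} identified the law of motion and proved convergence to it. The purpose of this article is to give a simpler proof of their result.

Let $\Om\subset\R^N$, $N\ge2$, be a smooth bounded domain with outer normal $\bn$. For $0<\e<1$ we consider
\begin{equation}\tag{$P^\e$}\label{Pe}
\begin{cases}
\ml u^\e:=\partial_tu^\e-\operatorname{div}\big(D(u^\e)\nabla u^\e\big)-\e^{-2}f(u^\e)=0&\text{in }\Om\times(0,\infty),\\
\partial_{\bn}u^\e=0&\text{on }\partial\Om\times(0,\infty),\\
u^\e(\cdot,0)=u_0&\text{in }\Om.
\end{cases}
\end{equation}
Solutions are classical: continuous for $t\ge0$, and $C^{2,1}$ up to $\partial\Om$ for $t>0$. The function $f\in C^2(\R)$ has exactly three zeros $\am<\alpha<\ap$, and
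\begin{equation}\label{bistable}
f'(\alpha_\pm)<0,\qquad \nu:=f'(\alpha)>0.
\end{equation}
The matrix $D(s)=(D_{ij}(s))$ is symmetric. We assume that, for some $c_D,C_D>0$,
\begin{equation}\label{elliptic}
c_D|\xi|^2\le\xi\cdot D(s)\xi\le C_D|\xi|^2\quad(s\in\R,\ \xi\in\R^N),\qquad\|D_{ij}\|_{C^3(\R)}\le C_D,
\end{equation}
and that the two phases are balanced:
\begin{equation}\label{balance}
\int_{\am}^{\ap}D(s)f(s)\,ds=0.
\end{equation}

Let $u_0\in C^2(\overline\Om)$, and let $\Ga_0=\{x\in\overline\Om:u_0(x)=\alpha\}$ be a closed $C^{4+\tau}$ hypersurface, $0<\tau<1$, with outer normal $n$. We suppose that
\begin{equation}\label{initial}
\Ga_0\Subset\Om,\qquad\nabla u_0\cdot n\ne0\ \text{ on }\Ga_0,\qquad\pm(u_0-\alpha)>0\ \text{ in }\Om_0^\pm,
\end{equation}
where $\Om_0^-$ and $\Om_0^+$ are the parts of $\Om$ inside and outside $\Ga_0$.

The limit problem prescribes the outer normal velocity $V_n$ of hypersurfaces $\Ga_t$:
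\begin{equation}\tag{$P^0$}\label{P0}
V_n=-\sum_{i,j=1}^N\mu_{ij}(n)\,\partial_{x_i}n_j\quad\text{on }\Ga_t,\qquad\Ga_t|_{t=0}=\Ga_0.
\end{equation}
Here $n$ is extended as a constant along normal lines, and
\begin{gather}
\mu_{ij}(e)=\frac1{\lambda(e)}\int_{\am}^{\ap}\Big[D_{ij}\sqrt{W_e}-\frac{\partial_{e_i}W_e}{2}\,\partial_{e_j}\Big(\frac{a_e}{\sqrt{W_e}}\Big)\Big]ds,\label{mu}\\
a_e(s)=e\cdot D(s)e,\qquad W_e(s)=-2\int_{\am}^sa_ef,\qquad\lambda(e)=\int_{\am}^{\ap}\sqrt{W_e}.\nonumber
\end{gather}
We fix any $T>0$ such that \eqref{P0} has a $C^{4+\tau,2+\tau/2}$ solution $\Ga_t\Subset\Om$ on $[0,T]$. Such a $T$ exists by Lemma~\ref{lem:wp}. We write $\Om_t^-$ and $\Om_t^+$ for the parts of $\Om$ inside and outside $\Ga_t$, and put
\[
t^\e=\nu^{-1}\e^2|\ln\e|,\qquad\eta_0=\min\{\ap-\alpha,\alpha-\am\}.
\]

The next two statements are Theorems 1.1 and 1.2 of \cite{FP}. The first says that a layer of width $O(\e)$ has formed at time $t^\e$.

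\begin{thm}\label{thm:gen}
For each $\eta_g\in(0,\eta_0)$ there are $\e_0,M_0>0$ such that, for $\e\in(0,\e_0)$ and $x\in\overline\Om$,
\begin{enumerate}[label=(\roman*)]
\item $\am-\eta_g\le u^\e(x,t^\e)\le\ap+\eta_g$;
\item $u^\e(x,t^\e)\ge\ap-\eta_g$ if $u_0(x)\ge\alpha+M_0\e$;
\item $u^\e(x,t^\e)\le\am+\eta_g$ if $u_0(x)\le\alpha-M_0\e$.
\end{enumerate}
\end{thm}

The second says that the layer stays within distance $O(\e)$ of $\Ga_t$.

\begin{thm}\label{thm:prop}
For each $\eta\in(0,\eta_0)$ there are $\e_0,C_p>0$ such that, for $\e\in(0,\e_0)$ and $t\in[t^\e,T]$,
\[
u^\e(x,t)\in
\begin{cases}
[\am-\eta,\ap+\eta]&\text{for all }x\in\Om,\\
[\ap-\eta,\ap+\eta]&\text{if }x\in\Om_t^+,\ \operatorname{dist}(x,\Ga_t)>C_p\e,\\
[\am-\eta,\am+\eta]&\text{if }x\in\Om_t^-,\ \operatorname{dist}(x,\Ga_t)>C_p\e.
\end{cases}
\]
\end{thm}

The plan is as follows. In Section~\ref{sec:level} we compute $\ml w$ for a function $w$ defined by an equation $\Phi(x,t,w)=0$, and deduce a comparison lemma. In the resulting formula $D$ and $f$ are evaluated at an independent variable $s$, so they are known coefficients. In Section~\ref{sec:gen} we prove Theorem~\ref{thm:gen} with a $\Phi$ whose dependence on $s$ is a single power. In Section~\ref{sec:motion} we prove Theorem~\ref{thm:prop}, starting from $\Phi=d-\e Z(x,t,s)$, where $d$ is the signed distance to $\Ga_t$. The function $Z$ is found by integrating in $s$. The law \eqref{P0} is the condition that one of the primitives vanishes at both $\am$ and $\ap$.

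We now discuss earlier work and what we take from it. The use of one pair of barriers for the generation and another for the motion goes back to Chen \cite{C}. Alfaro, Hilhorst and Matano \cite{AHM} refined it to obtain the width $O(\e)$. Their method was extended to anisotropic diffusion in \cite{AGHMS}, to isotropic nonlinear diffusion in \cite{EFHPS}, and to \eqref{Pe} in \cite{FP}. Xu and Zhou \cite{XZ} recently treated a stochastic version of \eqref{Pe} by perturbing the standing wave.

We keep the two stages. From \cite{AHM,EFHPS} we take the shift of size $\e^2e^{\nu t/\e^2}$ and the modification of $u_0$ near $\partial\Om$ in Section~\ref{sec:gen}. The pair of shifts $p,q$ in Section~\ref{sec:motion} is the device of Fife and McLeod \cite{FM}, also used in \cite{AHM,FP}. The change of variables has precedents too. Barles, Bronsard and Souganidis \cite{BBS} compose the solution with the inverse of a wave profile, and Evans \cite{E} studies the level set equation for the graph of a solution of the heat equation.

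The proof in \cite{FP} rests on estimates for two derivatives of the flow of $\dot Y=f(Y)$, on the standing wave and its derivatives in the direction $e$, and on solvability and decay for the linearized wave equation. Its barriers are glued to constants and checked in three regions. None of these steps occurs below. We still need a correction of order $\e$, but it is the primitive \eqref{g}, and a single inequality verifies the barrier in all of $\Om$. The only result we quote is the local existence of smooth parabolic curvature flows.

\section{Equation for the level sets}\label{sec:level}

Throughout, $c$ and $C$ are positive constants independent of $\e$, which may change from line to line. The symbol $\nabla$ acts on $x$ with $s$ fixed, and $A:A'=\sum_{i,j}A_{ij}A'_{ij}$. For a function $\Phi(x,t,s)$ with $\Phi_s<0$ we set
\begin{equation}\label{G}
\mg\Phi:=\Phi_t-D(s):\nabla^2\Phi+\partial_s\Big(\frac{\nabla\Phi\cdot D(s)\nabla\Phi}{\Phi_s}\Big)+\frac{f(s)}{\e^2}\,\Phi_s.
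\end{equation}

\begin{lem}\label{lem:comp}
Let $0\le t_0<t_1$ and let $\Phi:\overline\Om\times[t_0,t_1]\times\R\to[-\infty,\infty]$ be continuous. Where $\Phi$ is finite, let it be $C^2$ in $(x,s)$ and $C^1$ in $t$, with $\Phi_s<0$, and with $\partial_{\bn}\Phi=0$ for $x\in\partial\Om$. Assume that
\[
\mg\Phi(x,t,s)>0\quad\text{whenever }\Phi(x,t,s)=0\text{ and }s=u^\e(x,t).
\]
If $\Phi(x,t,u^\e(x,t))>0$ on $\overline\Om$ for $t=t_0$, then the same is true for all $t\in[t_0,t_1]$.
\end{lem}

\begin{proof}
Otherwise there is a first time $t_*>t_0$ at which this function vanishes, say at $x_*$. Near $(x_*,t_*)$ the equation $\Phi(x,t,w)=0$ defines a $C^{2,1}$ function $w(x,t)$. Put $m=-\Phi_s$ and $X=D(s)\nabla\Phi/m$. At $s=w$ we have $w_t=\Phi_t/m$, $\nabla w=\nabla\Phi/m$ and $D(w)\nabla w=X$. Therefore
\begin{align*}
m\operatorname{div}(D(w)\nabla w)&=m\,\nabla\cdot X+X_s\cdot\nabla\Phi\\
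&=D:\nabla^2\Phi+X\cdot\nabla\Phi_s+X_s\cdot\nabla\Phi
=D:\nabla^2\Phi+\partial_s(X\cdot\nabla\Phi).
\end{align*}
This gives the identity
\begin{equation}\label{identity}
m\,\ml w=\mg\Phi\quad\text{at }s=w,
\end{equation}
so $\ml w(x_*,t_*)>0$.

On the other hand, $w-u^\e$ vanishes at $(x_*,t_*)$ and is nonnegative nearby for $t\le t_*$. At that point we thus have $w_t\le u^\e_t$, $\nabla w=\nabla u^\e$ and $\nabla^2w\ge\nabla^2u^\e$. This remains true if $x_*\in\partial\Om$: the normal derivative of $w-u^\e$ is zero by assumption, so the whole gradient vanishes, and the Hessian is nonnegative in all inward directions, hence in all directions. We obtain $\ml w\le\ml u^\e=0$, a contradiction.
\end{proof}

\begin{rem}\label{rem:sym}
It suffices to prove the upper bounds in Theorems~\ref{thm:gen} and~\ref{thm:prop}. Indeed, $-u^\e$ solves \eqref{Pe} with the data $D(-s)$, $-f(-s)$, $-u_0$. This substitution preserves \eqref{bistable}--\eqref{balance} and $\nu$, and by \eqref{balance} it replaces $W_e(s)$ by $W_e(-s)$. Thus $\mu$ is unchanged. Since $\mu(-e)=\mu(e)$, the flow $\Ga_t$ is also unchanged when its two sides are exchanged. Our arguments do not depend on which side is adjacent to $\partial\Om$.
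\end{rem}

We close this section with the well-posedness of \eqref{P0}. On $I=(\am,\ap)$ define
\begin{equation}\label{B}
\rho(s)=(s-\am)(\ap-s),\qquad
B(s)=-\frac2{\rho(s)^2}\int_{\am}^sDf=\frac2{\rho(s)^2}\int_s^{\ap}Df.
\end{equation}
The zeros $\alpha_\pm$ of $f$ are simple, and $f<0$ on $(\am,\alpha)$, $f>0$ on $(\alpha,\ap)$. Using the first integral for $s\le\alpha$ and the second for $s\ge\alpha$, we get
\begin{equation}\label{Bbound}
c|\xi|^2\le\xi\cdot B(s)\xi\le C|\xi|^2\qquad(s\in I,\ \xi\in\R^N).
\end{equation}

We use the following standard fact; see \cite{GG}, which is applied in the same form in \cite{FP}. If $\mu$ is smooth on the unit sphere and $\xi\cdot\mu(e)\xi\ge c|\xi|^2$ for $\xi\perp e$, then for every closed $C^{4+\tau}$ hypersurface $\Ga_0$ the problem \eqref{P0} has a unique $C^{4+\tau,2+\tau/2}$ solution for a short time. The signed distance to a solution of this class has the same regularity in a tubular neighborhood.

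\begin{lem}\label{lem:wp}
The matrix \eqref{mu} satisfies these hypotheses. In particular, \eqref{P0} is uniquely solvable for a short time.
\end{lem}

\begin{proof}
Smoothness follows from $W_e=\rho^2\,e\cdot Be$ and \eqref{Bbound}. Let $\xi\perp e$ and $r=\xi\cdot\partial_eW_e/(2W_e)$. The integrand in \eqref{mu}, multiplied by $\xi_i\xi_j$ and summed, equals
\[
\sqrt{W_e}\,\big(\xi\cdot D\xi-2r\,\xi\cdot De+r^2a_e\big)=\sqrt{W_e}\;(\xi-re)\cdot D(\xi-re)\ge c_D\sqrt{W_e}\,|\xi|^2.\qedhere
\]
\end{proof}

\section{Generation of the interface}\label{sec:gen}

Fix $M>\max\{\ap,\max u_0\}$. For $K>1$ and $s>\am$ put
\[
y=\frac{s-\am}{\alpha-\am},\qquad h(s)=\frac{\alpha-\am}{K}\,\big(1-y^{-K}\big),
\]
and let $h=-\infty$ for $s\le\am$. Then $h'=y^{-K-1}$. So $h$ is increasing and concave, and it lies below its tangent at $\alpha$, that is, $h(s)\le s-\alpha$.

\begin{lem}\label{lem:h}
If $K$ is large, then $fh'\le\nu h$ on $(\am,M]$.
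\end{lem}

\begin{proof}
The inequality can be written as
\[
F(y):=\frac{f(s)}{\nu(s-\am)}\le\frac{y^K-1}{K}=\int_1^yr^{K-1}\,dr,
\]
and the right side is nondecreasing in $K$. At $y=1$ both sides have value $0$ and slope $1$, and the right side has second derivative $K-1$. Fix $K_0>1+|F''(1)|$. The inequality then holds on an interval $|y-1|\le c<1$ for $K=K_0$, hence on the same interval for all $K\ge K_0$. On $(0,1-c]$ we have $\sup F<0$, because $f'(\am)<0$, while the right side is at least $-1/K$. For $y\ge1+c$ and $s\le M$, the left side is bounded and the right side tends to infinity uniformly as $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Choose $\beta_0>0$ with $f(s)\le-2\beta_0(s-\ap)$ on $[\ap,M]$. The function $\Phi=\ap+(M-\ap)e^{-\beta_0t/\e^2}-s$ satisfies $\e^2\mg\Phi=-\beta_0(s-\ap)-f(s)>0$ at its zeros. Lemma~\ref{lem:comp} gives
\begin{equation}\label{apriori}
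u^\e(x,t)<\ap+(M-\ap)e^{-\beta_0t/\e^2}\le M.
\end{equation}
At $t=t^\e$ the exponential is $\e^{\beta_0/\nu}$, so the upper bound in (i) holds for small $\e$.

To prove (iii) we first flatten $u_0$ near the boundary. Each component of $\partial\Om$ has a closed collar in $\overline\Om$ on which $u_0-\alpha$ has a strict sign. With a cut-off function we interpolate there between $u_0-\alpha$ and its maximum over the collar. This gives $\phi\in C^2(\overline\Om)$ such that $\phi\ge u_0-\alpha$, $\nabla\phi=0$ near $\partial\Om$, and $\phi=u_0-\alpha$ outside the collars. On each collar $\phi$ has the same strict sign as $u_0-\alpha$.

Fix $K$ as in Lemma~\ref{lem:h}, and take
\[
\Phi(x,t,s)=\phi(x)+A\e^2E-\frac{h(s)}{E},\qquad E=e^{\nu t/\e^2}\ge1.
\]
For $\am<s\le M$ we have
\[
\mg\Phi=A\nu E-D:\nabla^2\phi-E\,\partial_s\big(y^{K+1}\,\nabla\phi\cdot D\nabla\phi\big)+\frac{\nu h-fh'}{\e^2E}\ge(A\nu-C)E.
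\]
This is positive for a large constant $A>0$. Since $h(u_0)\le u_0-\alpha\le\phi$, we also have $\Phi(x,0,u_0(x))>0$. By \eqref{apriori}, Lemma~\ref{lem:comp} applies. At $t=t^\e$, where $E=1/\e$, it gives
\[
h\big(u^\e(x,t^\e)\big)<\phi(x)/\e+A.
\]
Set $M_0=A-h(\am+\eta_g)>0$. For small $\e$, the inequality $u_0(x)\le\alpha-M_0\e$ implies $\phi(x)\le-M_0\e$. Then $h(u^\e(x,t^\e))<h(\am+\eta_g)$, which proves (iii). The other bounds follow from Remark~\ref{rem:sym}.
\end{proof}

\section{Motion of the interface}\label{sec:motion}

We first construct a function $\Phi^0$ for which $\mg\Phi^0$ is small, and then shift it to obtain a strict sign.

\subsection{Modified signed distance function}

Let $Q=\overline\Om\times[0,T]$, and let $\bar d$ be the signed distance to $\Ga_t$, positive in $\Om_t^+$. Choose $\delta>0$ such that $\bar d$ is $C^{4+\tau,2+\tau/2}$ on $\{|\bar d|\le4\delta\}$ and this set does not meet $\partial\Om$. Put $d=\zeta(\bar d)$, where $\zeta$ is smooth and odd, $0\le\zeta'\le1$, $\zeta(r)=r$ on $[0,2\delta]$, and $\zeta$ is constant on $[3\delta,\infty)$. Then $d$, $\nabla d$ and $\nabla^2d$ belong to $C^{2,1}(Q)$, and $\nabla d=0$ near $\partial\Om$. The law \eqref{P0} reads
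\begin{equation}\label{flow}
d_t=\mu(\nabla d):\nabla^2d\quad\text{on }\Ga_t.
\end{equation}
To have formulas that make sense in all of $Q$, we set
\[
\theta=1-|\nabla d|^2\in[0,1],\qquad\Pi=\nabla d\otimes\nabla d+\frac\theta N\,\mathrm{Id}.
\]
The matrix $\Pi$ is nonnegative and has trace one. Where $|d|<2\delta$ we have $\theta=0$.

\subsection{The approximate level sets and their estimates}

We need a notation for mild growth as $s\to\alpha_\pm$. Let $F$ be a function on $Q\times I$, possibly depending on $\e$, and let $r\ge0$ be independent of $s$. We write $F=O_*(r)$ if
\[
|F|+\rho|F_s|\le C_\gamma\,r\,\rho^{-\gamma}\quad\text{for every }\gamma\in(0,1),
\]
with $C_\gamma$ independent of $\e$. We call $F$ \emph{tame} if $F$, $F_t$, $\nabla F$, $\nabla^2F$ are continuous together with their $s$-derivatives, and all four are $O_*(1)$. For vectors and matrices this is meant entrywise. For instance, $D$, $f/\rho$ and each fixed element of $C^{2,1}(Q)$ are tame.

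\begin{lem}\label{lem:tame}
Sums and products of tame functions are tame. If $F$ is tame, then so are
\begin{enumerate}[label=(\roman*)]
\item $\e^{-1}\sin(\e F)$ and, when $c\le F\le C$, every real power of $F$;
\item $\int_\alpha^sF/\rho$;
\item $\rho^{-2}\int_{\am}^s\rho F$, provided that $\int_I\rho F\,ds=0$ on $Q$.
\end{enumerate}
\end{lem}

\begin{proof}
The first sentence and (i) follow from the product and chain rules, since $\gamma$ is arbitrary. In (ii) and (iii) the derivatives in $(x,t)$ pass under the integral and preserve the condition $\int_I\rho F=0$. So it is enough to show that the function $H$ in question is $O_*(1)$. In (ii) we have $|\int_\alpha^s\rho^{-1-\gamma}|\le C_\gamma\rho^{-\gamma}$ and $\rho H_s=F$. In (iii) we may integrate from whichever of $\alpha_\pm$ is nearer to $s$. This gives $|H|\le C_\gamma\rho^{-2}\rho^{2-\gamma}$, and $\rho H_s=F-2\rho'H$.
\end{proof}

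The next lemma is the main step.

\begin{lem}\label{lem:Z}
There is a tame function $Z$, with $Z=0$ at $s=\alpha$ and $\nabla Z=0$ near $\partial\Om$, such that $\rho Z_s$ is tame, $c\le\rho Z_s\le C$, and $\Phi^0=d-\e Z$ satisfies
\begin{equation}\label{residual}
|\mg\Phi^0|\le C|d|+C\Big(\e+\frac\theta\e\Big)\rho^{-1/4}\quad\text{on }Q\times I.
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: definition of $Z$.} Put
\[
a=D:\Pi,\qquad R=\rho\sqrt{B:\Pi},\qquad Z^0=\int_\alpha^s\frac aR,\qquad b=D\nabla d\cdot\nabla Z^0.
\]
By \eqref{B} we have
\begin{equation}\label{RRs}
RR_s=-af.
\end{equation}
The matrix $B$ is tame by \eqref{balance} and Lemma~\ref{lem:tame}(iii), and $\Pi$, $\nabla\Pi$ are tame. By \eqref{elliptic} and \eqref{Bbound}, both $D:\Pi$ and $B:\Pi$ lie between positive constants. Hence $R/\rho$ is tame, and so are $\rho a/R=(D:\Pi)(B:\Pi)^{-1/2}$ and its gradient. By Lemma~\ref{lem:tame}(ii), $Z^0$, $\nabla Z^0$ and $b$ are tame.

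Define $v(x,t)$ and $g(x,t,s)$ by
\begin{gather}
v\int_IR\,ds=\int_I\big(R\,D:\nabla^2d-2bf\big)\,ds,\label{v}\\
g=\frac1{R^2}\int_{\am}^s\big(R\,(D:\nabla^2d-v)-2bf\big).\label{g}
\end{gather}
The integrands in \eqref{v} are $\rho$ times tame functions, so $v\in C^{2,1}(Q)$. The integrand in \eqref{g} is then of the same form, and its integral over $I$ is zero by \eqref{v}. Thus $g$ is tame by Lemma~\ref{lem:tame}(iii). Finally we set
\[
\psi=g-\frac{2b}a,\qquad\omega=1+\tfrac12\sin(2\e\psi),\qquad Z=\int_\alpha^s\frac{\omega a}R.
\]
The factor $\omega$ is a substitute for $1+\e\psi$ that stays in $[\frac12,\frac32]$. By Lemma~\ref{lem:tame}, $(Z-Z^0)/\e$ is tame, and $Z$ has all the listed properties except possibly \eqref{residual}.

\emph{Step 2: computation of $\mg\Phi^0$.} By \eqref{G},
\begin{equation}\label{GPhi0}
\mg\Phi^0=d_t-D:\nabla^2d-\frac{J_s+fZ_s}\e-\e\,(Z_t-D:\nabla^2Z),\qquad J:=\frac{\nabla\Phi^0\cdot D\nabla\Phi^0}{Z_s}.
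\end{equation}
Since $\nabla\Phi^0=\nabla d-\e\nabla Z^0+O_*(\e^2)$, the numerator of $J$ is $a-2\e b+O_*(\e^2+\theta)$. The two functions $z\mapsto(1+\frac12\sin2z)^{\pm1}-1\mp z$ are bounded on $\R$ by $Cz^2$, and their derivatives by $C|z|$. Thus $\omega^{\pm1}=1\pm\e\psi+O_*(\e^2)$. Using $Z_s=\omega a/R$ and \eqref{RRs}, we obtain
\[
J=R\,\big(1-\e g+O_*(\e^2+\theta)\big),\qquad fZ_s=-R_s\,\big(1+\e\psi+O_*(\e^2)\big).
\]
Now $R\le C\rho$, and $|R_s|\le C$ by \eqref{RRs}. Hence
\[
J_s+fZ_s=-\e\big[(Rg)_s+R_s\psi\big]+O\big((\e^2+\theta)\rho^{-1/4}\big).
\]
By \eqref{RRs} and \eqref{g}, the bracket equals
\[
(Rg)_s+R_sg-\frac{2bR_s}a=\frac{(R^2g)_s+2bf}R=D:\nabla^2d-v.
\]
Substituting into \eqref{GPhi0}, we find
\begin{equation}\label{almost}
\mg\Phi^0=d_t-v+O\big((\e+\theta/\e)\rho^{-1/4}\big).
\end{equation}

\emph{Step 3: identification of $v$.} Where $|d|<2\delta$ we have $a=a_e$ and $R=\sqrt{W_e}$ with $e=\nabla d$. Since $\partial_s\partial_eW_e=-4fDe$, integration by parts gives
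\begin{align*}
-2\int_Ibf\,ds&=\frac12\int_I\partial_s(\partial_eW_e)\cdot\nabla Z^0\,ds\\
&=-\frac12\sum_{i,j}\partial_{x_i}\partial_{x_j}d\int_I\partial_{e_i}W_e\;\partial_{e_j}\Big(\frac{a_e}{\sqrt{W_e}}\Big)ds.
\end{align*}
There are no boundary terms, because $\partial_eW_e=2\rho^2Be$ and $\nabla Z^0=O_*(1)$. Comparing \eqref{v} with \eqref{mu}, we see that $v=\mu(\nabla d):\nabla^2d$ in this region. By \eqref{flow}, $d_t-v$ vanishes on $\Ga_t$. It is bounded and uniformly Lipschitz in $x$, so $|d_t-v|\le C|d|$ on $Q$. Together with \eqref{almost} this proves \eqref{residual}.
\end{proof}

\subsection{Construction of the super-solution}

We set $Z=-\infty$ for $s\le\am$ and $Z=+\infty$ for $s\ge\ap$. This extension is continuous, because $Z_s\ge c/\rho$ and $Z=0$ at $s=\alpha$.

Choose $\beta,q_0\in(0,1)$ such that $f'\le-2\beta$ within distance $2q_0$ of $\alpha_\pm$. Then
\begin{equation}\label{shift}
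f(s)-f(s+q)\ge\big(2\beta-C\rho(s)\big)\,q\qquad(s\in I,\ 0\le q\le q_0).
\end{equation}
Indeed, this is clear if $s$ is within distance $q_0$ of $\am$ or $\ap$. For the other $s$ we have $\rho(s)\ge q_0^2$, and it suffices to take $C$ large.

Given $\sigma\in(0,q_0/2]$ and $p_0>0$, we define for $t\in[t^\e,T]$
\begin{equation}\label{Phi}
\Phi(x,t,s)=d(x,t)+\e p(t)-\e Z\big(x,t,s-q(t)\big),
\end{equation}
where
\[
q(t)=\e^2+\sigma e^{-\beta(t-t^\e)/\e^2},\qquad p'=L\Big(p+\frac q{\e^2}\Big),\qquad p(t^\e)=p_0,
\]
and $L>0$ is chosen below. Since $\int_{t^\e}^Tq/\e^2\le T+\sigma/\beta$, the function $p$ is bounded independently of $\e$:
\begin{equation}\label{pbar}
0<p(t)\le\bar p:=e^{LT}\big(p_0+L(T+\sigma/\beta)\big).
\end{equation}

\begin{lem}\label{lem:super}
There is $L>0$, independent of $\e$, $\sigma$ and $p_0$, with the following property. If $\e^2\le\sigma$ and $\e\bar p\le\delta$, then $\mg\Phi>0$ at every zero of $\Phi$.
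\end{lem}

\begin{proof}
Write the zero as $(x,t,s+q)$ with $s\in I$. Below, $Z$, $\Phi^0$ and $\rho$ are evaluated at $s$. With $\widetilde D=D(s+q)-D(s)$, the definition \eqref{G} gives
\begin{align*}
\mg\Phi(x,t,s+q)={}&\e p'+\mg\Phi^0+\frac{Z_s}\e\big[\e^2q'+f(s)-f(s+q)\big]\\
&-\widetilde D:\nabla^2\Phi^0-\frac1\e\,\partial_s\Big(\frac{\nabla\Phi^0\cdot\widetilde D\nabla\Phi^0}{Z_s}\Big).
\end{align*}
We have $\widetilde D=O_*(q)$ by \eqref{elliptic}, and $1/Z_s$ is $\rho$ times a tame function. So the second line is at least $-C(q/\e)\rho^{-1/2}$. Next, $q\le2\sigma\le q_0$ and $\e^2q'\ge-\beta q$. By \eqref{shift} and $c\le\rho Z_s\le C$, the last term of the first line is at least $(q/\e)(c/\rho-C)$.

To estimate $\mg\Phi^0$ we use that $d+\e p=\e Z$ at a zero of $\Phi$. This gives $|d|\le\e p+\e|Z|$. It also gives $\theta\le\e^2Z^2/\delta^2$, since $\theta\ne0$ implies $|d|\ge2\delta$ and hence $\e|Z|\ge\delta$. As $|Z|\le C\rho^{-1/8}$ and $\e\le q/\e$, we deduce from \eqref{residual} that
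\[
\mg\Phi^0\ge-C\e p-C(q/\e)\rho^{-1/2}.
\]
Adding these bounds, we get
\[
\mg\Phi\ge\e\,(p'-Cp)+\frac q\e\Big(\frac c\rho-\frac C{\sqrt\rho}-C\Big)\ge\e\Big(p'-C_1\Big(p+\frac q{\e^2}\Big)\Big),
\]
because $cz^2-Cz-C$ is bounded below on $\R$. The constant $C_1$ does not depend on $\e$, $\sigma$, $p_0$ or $L$. We take $L=C_1+1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:prop}}

Let $\sigma=\frac13\min\{q_0,\eta\}$. Since $0<Z_s\le C/\rho$ and $Z=0$ at $s=\alpha$, there is $C_*>0$, independent of $\e$, such that
\begin{equation}\label{Cstar}
Z\le C_*\ \text{ for }s\le\ap-\sigma/2,\qquad Z\ge-C_*\ \text{ for }s\ge\am+\sigma.
\end{equation}

\emph{Step 1: ordering at time $t^\e$.} Apply Theorem~\ref{thm:gen} with $\eta_g=\sigma/2$. By \eqref{initial} and compactness, $\alpha-u_0\ge c|d(\cdot,0)|$ wherever $d(\cdot,0)\le0$. Moreover $|d(x,t^\e)-d(x,0)|\le Ct^\e\le C\e$. So there is $M_1>0$ such that, for small $\e$,
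\[
d(x,t^\e)\le-M_1\e\ \Longrightarrow\ u_0(x)\le\alpha-M_0\e\ \Longrightarrow\ u^\e(x,t^\e)\le\am+\sigma/2.
\]
Take $p_0=M_1+C_*+1$ in \eqref{Phi}, and note that $q(t^\e)>\sigma$. If $d(x,t^\e)\le-M_1\e$, then $u^\e-q<\am$ at $(x,t^\e)$, and $\Phi(x,t^\e,u^\e)=+\infty$. At any other point we have $u^\e-q\le\ap-\sigma/2$ by Theorem~\ref{thm:gen}(i), so \eqref{Cstar} gives
\[
\Phi(x,t^\e,u^\e)\ge\e\,(-M_1+p_0-C_*)>0.
\]

\emph{Step 2: conclusion.} Put $C_p=\bar p+C_*$, and decrease $\e_0$ so that $t^\e<T$, $\e^2\le\sigma$ and $C_p\e\le\delta$. By Step 1 and Lemmas~\ref{lem:comp} and~\ref{lem:super},
\begin{equation}\label{final}
\e\,Z\big(x,t,u^\e(x,t)-q(t)\big)<d(x,t)+\e\bar p\qquad(x\in\overline\Om,\ t^\e\le t\le T).
\end{equation}
In particular the left side is not $+\infty$, so $u^\e<\ap+q\le\ap+\eta$ everywhere. If $x\in\Om_t^-$ and $\operatorname{dist}(x,\Ga_t)>C_p\e$, then $d(x,t)\le-C_p\e$, and \eqref{final} gives $Z(x,t,u^\e-q)<-C_*$. By \eqref{Cstar},
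\[
u^\e(x,t)<\am+\sigma+q\le\am+3\sigma\le\am+\eta.
\]
These are the upper bounds of Theorem~\ref{thm:prop}. The lower bounds follow from Remark~\ref{rem:sym}.\qed

\end{document}
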